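\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}
\def\E{{\rm E}}
\def\Var{{\rm var}}
\def\Cov{{\rm cov}}
\def\Pr{{\rm Pr}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{exam}{Example}[section]

\title{Optimally Spread Sampling Designs on Finite Populations\\ with Unequal Inclusion Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Till\'e, Qualit\'e and Wilhelm introduced equal probability designs in which a parameter controls the spreading of the sample, and left the case of unequal probabilities open. We give fixed size spreading designs for arbitrary inclusion probabilities $\pi_k$, and we determine how much spreading is compatible with joint inclusion probabilities that stay away from zero. Our designs satisfy $(1-\eps)\pi_k\pi_\ell\le\pi_{k\ell}\le\pi_k\pi_\ell$. For an explicit family, the number of units selected in any interval of the list has variance at most $(1+O(\eps^{1/3}))/(4\eps)$, whatever the sample size, and the constant $1/4$ is optimal. When $\eps$ is below an absolute constant, we remove the error term with a design whose joint inclusion probabilities have an elementary closed form. For this we prove that any pattern of weak negative covariances compatible with a fixed size is attained exactly, provided that neighboring units repel each other enough. With equal probabilities, the resulting designs are exactly optimal.
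\end{abstract}

\section{Introduction}

This paper is about selecting a well spread sample of fixed size from an ordered population, with given unequal inclusion probabilities, in such a way that the variance can still be estimated. The two aims conflict, because spreading makes the joint selection of neighbors rare and variance estimation needs it. We find the optimal compromise and give designs that reach it.

Systematic sampling is efficient when close units are alike \citep{coc46}, but most of its joint inclusion probabilities vanish. \citet{tqw17}, building on \citet{bon86}, replace its constant step with independent or exchangeable random spacings. They obtain equal inclusion probabilities, closed form joint inclusion probabilities and a spreading parameter. In their conclusion they leave open the extension to general unequal probabilities. They study the compromise between point and variance estimation by simulation.

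Other methods do accept unequal probabilities. The method of \citet{chr79}, which is the same design as ordered pivotal sampling, spreads the sample very well, but needs a random starting point to avoid null joint probabilities \citep{cha19}. Determinantal designs have known joint probabilities \citep{loo19}. Moving stratification \citep{til96}, correlated Poisson sampling \citep{bt08} and the local pivotal method \citep{gls12} also favor spreading, and \citet{het26} and \citet{rob26} optimize balance numerically. We are not aware, for any of them, of a lower bound on $\pi_{k\ell}/(\pi_k\pi_\ell)$ combined with a sharp bound on the spreading.

One can also write down the desired joint probabilities and ask whether a design has them. This question is studied by \citet{sin73}, \citet{gab90} and \citet{bon12}. For equal probabilities that depend on a distance, see \citet{hrs88} and \citet{man09}. For point processes it is called the realizability problem. \citet{kls07} solve it under a low density condition, which in our notation requires $\pi_k+\sum_{\ell\ne k}|\pi_{k\ell}-\pi_k\pi_\ell|/\pi_k\le 1/e$. This quantity is at least $1$ for any fixed size design.

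Our approach starts from a lower bound on the joint probabilities, which we call a floor, and makes the sample as well spread as this floor allows. The best designs put the joint probabilities of close units on the floor and leave distant units uncorrelated. Their interval counts have a variance that does not grow with the sample size. With exchangeable spacings, this variance grows linearly.

Section~\ref{s:def} contains the definitions and the main result, Theorem~\ref{main}. Explicit designs are built in Section~\ref{s:expl}. Section~\ref{s:presc} gives the existence theorem for prescribed joint probabilities, and Section~\ref{s:flat} derives the optimal designs from it. Section~\ref{s:comp} is a comparison with exchangeable spacings and Section~\ref{s:concl} concludes. The two longer proofs are in the appendices.

\section{Sampling from a finite population}\label{s:def}

\subsection{Notation}

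The units of $U=\{1,\dots,N\}$ are placed in this order on a circle. We are given probabilities $\pi_k\in(0,1)$ with integer sum $n$. A \emph{design} is the distribution of a random sample $S\subset U$ of size $n$ with $\Pr(k\in S)=\pi_k$. Let $I_k=\1\{k\in S\}$ and $n(A)=\#(S\cap A)$, and put
$$
a_k=\pi_k(1-\pi_k),\qquad a(A)=\sum_{k\in A}a_k,\qquad d=a(U).
$$
We write sums of other vectors over a set in the same way. All constants in $O(\cdot)$ are absolute.

The \emph{coefficients} of a design are defined by $c_{kk}=0$ and
\begin{equation}\label{coef}
\pi_{k\ell}=\Pr(k,\ell\in S)=\pi_k\pi_\ell-c_{k\ell}a_ka_\ell,\qquad k\ne\ell .
\end{equation}
Since the size is fixed,
\begin{equation}\label{row}
\sum_{\ell\in U}c_{k\ell}a_\ell=1,\qquad k\in U,
\end{equation}
and
\begin{equation}\label{cut}
\Var\,n(A)=\sum_{k\in A}\sum_{\ell\notin A}c_{k\ell}a_ka_\ell .
\end{equation}
The Sen-Yates-Grundy (SYG) conditions read $c_{k\ell}\ge0$. When they hold and all $\pi_{k\ell}$ are positive, the SYG estimator of the variance of $\widehat Y=\sum_{k\in S}y_k/\pi_k$ is unbiased and non-negative.

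\subsection{Spreading and floors}

\begin{definition}
An arc is a set $\{k+1,\dots,k+t\}$, taken modulo $N$, with $0\le t<N$. The dispersion of a design is $\Lambda=\max_A\Var\,n(A)$, the maximum being over all arcs.
\end{definition}

The dispersion is a worst case variance. Let $z_k=y_k/\pi_k$ and ${\rm TV}(z)=\sum_k|z_{k+1}-z_k|$, with $z_{N+1}=z_1$. Each level set $\{z>t\}$ is a union of arcs, and the number of these arcs integrates over $t$ to ${\rm TV}(z)/2$. Minkowski's inequality gives
$$
\Var(\widehat Y)\le \Lambda\,{\rm TV}(z)^2/4,
$$
with equality for the indicator of a worst arc.

For $0<\eps\le1$, let $b_k$ be the smaller root of $b_k(1-\eps b_k)=a_k$, and let $L=b(U)$. Then
$$
a_k\le b_k\le\min(\pi_k,1-\pi_k,2a_k).
$$

\begin{definition}
A design has floor $\eps$ if $\pi_{k\ell}\ge\pi_k\pi_\ell-\eps b_kb_\ell$ for all $k\ne\ell$.
\end{definition}

A design with floor $\eps$ satisfies $\pi_{k\ell}\ge(1-\eps)\pi_k\pi_\ell$. A design with all $c_{k\ell}\le\eps$ has floor $\eps$. The weights $b_k$ are close to $\pi_k$ when $\pi_k$ is small, and they treat a sample and its complement alike.

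\subsection{Main result}

\begin{theorem}\label{main}
There are absolute constants $C$ and $\eps_0>0$ such that the following holds for all inclusion probabilities and all $0<\eps\le1$.
\begin{enumerate}
\item[(i)] If a design has floor $\eps$, then $L\ge1/\eps$ and $\Lambda\ge 1/(4\eps)-\eps/16$.
\item[(ii)] If $d\ge1+1/\eps$, one of the explicit designs of Section~\ref{s:expl} has floor $\eps$, satisfies the SYG conditions and has $\Lambda\le(1+C\eps^{1/3})/(4\eps)$.
\item[(iii)] If $\eps\le\eps_0$ and $L\ge1/\eps$, there is a design with floor $\eps$ that satisfies the SYG conditions and has $\Lambda\le1/(4\eps)$. Its joint inclusion probabilities are given by~\eqref{flat}.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
By~\eqref{row}, $b_k(1-\eps b_k)=a_k\le\eps b_k(L-b_k)$, so $L\ge1/\eps$. For any set $A$,
$$
\Var\,n(A)\ge\sum_{k\in A}(a_k+\eps b_k^2)-\eps b(A)^2=\frac1{4\eps}-\eps\Big(b(A)-\frac1{2\eps}\Big)^2 .
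$$
As $b_k\le1/2$, some set $A=\{1,\dots,k\}$ has $|b(A)-1/(2\eps)|\le1/4$.
\end{proof}

\begin{remark}
The constant $1/4$ is also optimal under the weaker requirement $\pi_{k\ell}\ge(1-\eps)\pi_k\pi_\ell$. With $\pi_*=\max_k\pi_k$, this requirement gives $\Var\,n(A)\ge(1-\pi_*)\pi(A)-\eps\pi(A)^2$. Hence $\Lambda\ge(1-\pi_*)^2/(4\eps)-\eps/4$ as soon as $n\ge1/(2\eps)$.
\end{remark}

For the upper bounds we use a geometric fact. If $J$ is an arc of a continuous circle and $H>0$, then
\begin{equation}\label{area}
{\rm area}\{(x,y):x\in J,\ y\notin J,\ {\rm dist}(x,y)\le H\}\le 2\int_0^Ht\,dt=H^2,
\end{equation}
because a rotation by $\pm t$ moves a length of at most $t$ out of $J$.

\section{Spreading designs with unequal probabilities}\label{s:expl}

In this section, $B_1,\dots,B_m$ are strata made of consecutive units, and $d_j=a(B_j)$. The sums $\pi(B_j)$ need not be integers.

\subsection{Sampford sampling}

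Let $x$ be a vector of probabilities with integer sum $\nu$. Put $u_k=x_k(1-x_k)$ and $D=\sum_ku_k$. Let the $\zeta_k$ be independent Bernoulli variables with parameters $x_k$, and let $X$ be their sum. \citet{sam67} proved that the distribution
$$
P(s)\propto\Pr(\zeta=\1_s)\sum_{k\in s}(1-x_k),\qquad \#s=\nu,
$$
has inclusion probabilities $x_k$, and he computed its joint inclusion probabilities. We need them in the following form, proved in Appendix~A. The approximation $1/D$ goes back to \citet{haj64}, for rejective sampling.

\begin{lemma}\label{samp}
If $D\ge2$, Sampford sampling has $\Cov(I_k,I_\ell)=-\gamma_{k\ell}u_ku_\ell$ for $k\neq\ell$, where
$$
\gamma_{k\ell}=\frac{2\Pr(X-\zeta_k-\zeta_\ell=\nu-1)}{\E|X-\nu|},\qquad
0\le\gamma_{k\ell}\le\frac1{D-1},\qquad \gamma_{k\ell}=\frac1D+O(D^{-2}).
$$
\end{lemma}

\subsection{Chained strata}

We link the strata through phantom units, a device used by \citet{gqtm12} for non-integer sums. Let $T_j=\pi(B_1\cup\dots\cup B_j)$, with $T_0=0$. Let $f_j$ be the fractional part of $T_j$ and $v_j=f_j(1-f_j)$. Extend $B_j$ with two units $\alpha$ and $\beta$, of probabilities $f_{j-1}$ and $1-f_j$. The extended stratum has an integer sum. We write $\gamma^{(j)}$ for its coefficients in Lemma~\ref{samp}.

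\begin{definition}
Set $Y_0=0$. For $j=1,\dots,m$, draw a Sampford sample of the extended stratum $j$ conditionally on $I_\alpha=Y_{j-1}$, and set $Y_j=1-I_\beta$. The chained sample consists of the real units that were drawn.
\end{definition}

With one stratum this is Sampford sampling. With strata of one unit it is Chromy's method.

\begin{proposition}\label{chain}
Suppose that $1+1/\eps\le d_j\le\bar d$ for all $j$. The chained sample is a design. Its coefficients are $c_{k\ell}=\gamma^{(j)}_{k\ell}$ for $k,\ell\in B_j$, and
$$
c_{k\ell}=\gamma^{(i)}_{k\beta}\,v_i\Big(\prod_{i<t<j}\gamma^{(t)}_{\alpha\beta}v_t\Big)\gamma^{(j)}_{\alpha\ell},\qquad k\in B_i,\ \ell\in B_j,\ i<j.
$$
Moreover $0\le c_{k\ell}\le\eps$ and $\Lambda\le\bar d/2+5/4$.
\end{proposition}

\begin{proof}
By induction, $Y_j$ is a Bernoulli variable with parameter $f_j$, each extended stratum carries an unconditional Sampford sample, and $n(B_1\cup\dots\cup B_j)=\lfloor T_j\rfloor+Y_j$. Thus the inclusion probabilities and the size are correct.

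Given $Y_j$, the first $j$ strata are independent of the others. A regression on a binary variable is linear, so Lemma~\ref{samp} gives
\begin{align*}
\E(I_k-\pi_k\mid Y_i)&=a_k\gamma^{(i)}_{k\beta}(Y_i-f_i),\\
\E(Y_t-f_t\mid Y_{t-1})&=v_t\gamma^{(t)}_{\alpha\beta}(Y_{t-1}-f_{t-1}),\\
\E(I_\ell-\pi_\ell\mid Y_{j-1})&=-a_\ell\gamma^{(j)}_{\alpha\ell}(Y_{j-1}-f_{j-1}).
\end{align*}
The formula follows. An extended stratum has $1+1/\eps\le D\le\bar d+1/2$, so all its coefficients lie in $[0,\eps]$.

For $k\in B_j$, the count $n(\{1,\dots,k\})$ differs by a constant from the count of a subset of the extended stratum $j$. Its variance is therefore at most $D^2/(4(D-1))\le(\bar d+5/2)/4$. A pair separated by an arc is separated by one of two initial segments, so~\eqref{cut} gives the bound on $\Lambda$.
\end{proof}

With strata of nearly minimal mass, this bound is about twice the optimum. To gain the factor two, we let the strata exchange part of their sample sizes.

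\subsection{Landing}

Let $x\in[0,1]^U$ have sum $n$. Put $u_k=x_k(1-x_k)$ and $D_j=u(B_j)$, and assume that all $D_j\ge8$. The following procedure turns $x$ into a sample. We borrow the word landing from the cube method \citep{dt04}.

Let $f_j$ now be the fractional part of $x(B_1\cup\dots\cup B_j)$. Take independent variables $\xi_j$, equal to $1-f_j$ with probability $f_j$ and to $-f_j$ otherwise, so that $\xi_0=\xi_m=0$. Put
$$
x'_k=x_k+u_k(\xi_j-\xi_{j-1})/D_j,\qquad k\in B_j,
$$
and draw independent Sampford samples in the strata, with probabilities $x'$.

\begin{lemma}\label{land}
The landing gives a sample of size $n$ with inclusion probabilities $x_k$. For $k\ne\ell$,
$$
-\Cov(I_k,I_\ell)=
\begin{cases}
u_ku_\ell\,[D_j^{-1}+O(D_j^{-2})]&\text{if } k,\ell\in B_j,\\
u_ku_\ell\,f_j(1-f_j)/(D_jD_{j+1})&\text{if } k\in B_j,\ \ell\in B_{j+1},\\
0&\text{if the strata are further apart.}
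\end{cases}
$$
\end{lemma}

\begin{proof}
We have $|x'_k-x_k|\le2u_k/D_j\le u_k/4$, so $x'\in[0,1]^U$. The sums $x'(B_j)$ are integers that add up to $n$, and $\E x'=x$. Also $x'_k(1-x'_k)=u_k(1+\theta_k)$ with $|\theta_k|\le2/D_j$. Add $\Cov(x'_k,x'_\ell)$ to the expected conditional covariance given by Lemma~\ref{samp}.
\end{proof}

\subsection{Exchanging strata}

Take integers $m$ and $q$ with $3\le2q+1\le m$. Put $M=d/m$ and $\kappa=1/((2q+1)M)$. Cut the list where the cumulated $a_k$ are nearest to $M,2M,\dots$. Each cut is within $1/8$ of its target, so $|d_j-M|\le1/4$.

\begin{definition}
For each pair of strata whose indexes are at circular distance between $1$ and $q$, toss an independent fair coin, and transfer the amount $M\sqrt\kappa$ from the loser to the winner. Let $G_j$ be the net gain of stratum $j$. The exchange design is the landing from
$$
x_k=\pi_k+a_kG_j/d_j,\qquad k\in B_j .
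$$
\end{definition}

A joint inclusion probability depends on the coins only through at most three of the sums $G_1+\dots+G_j$. It is thus a finite average of the explicit expressions above.

\begin{proposition}\label{exch}
There are absolute constants $\eps_1>0$ and $C_1$ with the following property. If $\eps\le\eps_1$, $\eps^{-2/3}/2\le M\le\eps^{-2/3}$ and $\eps/2\le\kappa\le\eps$, the exchange design is well defined. Its coefficients satisfy $|c_{k\ell}-\kappa|\le C_1\eps^{4/3}$ if the strata of $k\neq\ell$ are at circular distance at most $q$, and $c_{k\ell}=0$ otherwise.
\end{proposition}

\begin{proof}
Let $t_j=G_j/d_j$. Since $2q\kappa=1/M-\kappa$,
$$
|t_j|\le\frac1{d_j\sqrt\kappa}=O(\eps^{1/6}),\qquad \E t_j=0,\qquad \E t_j^2=\frac1M-\kappa+O(M^{-2}).
$$
For $k\in B_j$ we have $u_k=a_k[1+(1-2\pi_k)t_j-a_kt_j^2]$. If $\eps_1$ is small, then $x\in[0,1]^U$ and $D_j\ge M/2\ge8$, so the landing is defined.

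For $k,\ell\in B_j$, expansion in $t_j$ gives
$$
\frac{u_ku_\ell}{D_j}=\frac{a_ka_\ell}{d_j}\,[1+\mu_{k\ell}t_j+O(t_j^2)]
$$
with a non-random $\mu_{k\ell}$. By Lemma~\ref{land},
$$
c_{k\ell}=\frac1M+O(M^{-2})-\E t_j^2=\kappa+O(M^{-2}).
$$
For strata $i$ and $j$ at distance between $1$ and $q$, the exchange contributes $\kappa M^2/(d_id_j)=\kappa+O(M^{-2})$ to $c_{k\ell}$, and the landing contributes $O(M^{-2})$. Neither contributes at a larger distance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Decrease $\eps_1$ if necessary, and suppose first that $\eps\le\eps_1$. Take $m=\lceil d\eps^{2/3}\rceil$, and let $q$ be the smallest integer with $\kappa\le\eps-C_1\eps^{4/3}$. Then $(2q+1)M=(1+O(\eps^{1/3}))/\eps$.

If $2q+1\le m$, Proposition~\ref{exch} gives $0\le c_{k\ell}\le\eps$. Represent the units by consecutive arcs of lengths $a_k$ on a circle. When $c_{k\ell}\ne0$, all points of the two arcs are within distance $H=(q+1)M+1/4$. By~\eqref{cut} and~\eqref{area},
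$$
\Lambda\le\eps H^2=\frac{1+O(\eps^{1/3})}{4\eps}.
$$
If $2q+1>m$, then $d\le(1+O(\eps^{1/3}))/\eps$. Sampford sampling on $U$ then has $0\le c_{k\ell}\le\eps$ and $\Lambda\le d^2/(4(d-1))\le(d+2)/4$, which is enough.

Finally let $\eps>\eps_1$. Close a stratum as soon as its mass reaches $1+1/\eps$, and merge the remainder into the last stratum. Proposition~\ref{chain} gives $\Lambda\le1/\eps+3$, which is enough if $C$ is large.
\end{proof}

\section{Designs with prescribed joint inclusion probabilities}\label{s:presc}

To remove the error term, we show that the coefficients can be chosen almost freely. Call a symmetric matrix $c$ \emph{admissible} if it has a null diagonal and satisfies~\eqref{row}. For a partition $B_1,\dots,B_m$ of $U$, with $d_j=a(B_j)$, and for $k\ne\ell$, define
$$
\eta_{k\ell}(\eps)=
\begin{cases}
\eps^{1/4}/d_j&\text{if $k$ and $\ell$ are both in } B_j,\\
1/(d_jd_{j+1})&\text{if one is in $B_j$ and the other in }B_{j+1},\\
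0&\text{otherwise.}
\end{cases}
$$

\begin{theorem}\label{presc}
There is an absolute constant $K$ with the following property. Let $0<\eps\le1$, let each stratum contain at least two units, and let $c$ be an admissible matrix such that
$$
K\eta_{k\ell}(\eps)\le c_{k\ell}\le\eps,\qquad k\ne\ell.
$$
Then there is a design with $\pi_{k\ell}=\pi_k\pi_\ell-c_{k\ell}a_ka_\ell$ for all $k\ne\ell$.
\end{theorem}

No stationarity or smoothness of $c$ is assumed, and the $\pi_k$ are arbitrary.

\begin{remark}
A condition of the order of $1/(d_jd_{j+1})$ is needed. Suppose that there are two strata, with a constant coefficient $c_{12}$ between them, and that $\pi(B_1)-1/2$ is an integer. Since $n(B_1)$ is an integer, $c_{12}d_1d_2=\Var\,n(B_1)\ge1/4$. This is the condition of \citet{yam61}.
\end{remark}

The proof starts with an approximation, established in Appendix~B, whose error is small relative to each entry.

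\begin{proposition}\label{approx}
There is an absolute constant $K_1\ge1$ with the following property. Let $0<\eps\le2^{-10}$, let all $d_j\ge\eps^{-3/4}$, and let $c$ be admissible with $0\le c_{k\ell}\le\eps$. Then some design has coefficients $\tilde c$ with
$$
|\tilde c_{k\ell}-c_{k\ell}|\le K_1\,[\eps^{1/4}c_{k\ell}+\eta_{k\ell}(\eps)],\qquad k\ne\ell .
$$
\end{proposition}

The error is then cancelled by successive corrections, as in the proof of the open mapping theorem.

\begin{proof}[Proof of Theorem~\ref{presc}]
Take $K=20K_1$. The hypothesis for two units of $B_j$ gives $d_j\ge K\eps^{-3/4}$. Then~\eqref{row} gives
$$
1\ge K\eps^{1/4}\,\frac{d_j-1/4}{d_j}\ge \frac{K\eps^{1/4}}2 .
$$
Hence $\eps^{1/4}\le2/K$ and $2\eps\le2^{-10}$.

Let $\mathcal F$ be the set of symmetric matrices $F$ with $|F_{k\ell}|\le c_{k\ell}$ and $\sum_\ell F_{k\ell}a_\ell=0$. For $F\in\mathcal F$, the matrix $c+F$ is admissible, with entries in $[0,2\eps]$. Proposition~\ref{approx}, applied with $2\eps$, gives a design such that
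$$
|\tilde c_{k\ell}-c_{k\ell}-F_{k\ell}|\le K_1[4\eps^{1/4}c_{k\ell}+2\eta_{k\ell}(\eps)]\le\frac{10K_1}{K}c_{k\ell}=\frac{c_{k\ell}}2 .
$$
Since $\tilde c$ is also admissible, $\tilde c=c+F-F'/2$ for some $F'\in\mathcal F$.

Starting from $F_0=0$, we obtain designs $P_0,P_1,\dots$, where $P_i$ has coefficients $c+F_i-F_{i+1}/2$ and all $F_i\in\mathcal F$. The mixture $\sum_{i\ge0}2^{-i-1}P_i$ is a design, and its coefficients are
$$
c+\sum_{i\ge0}(2^{-i-1}F_i-2^{-i-2}F_{i+1})=c.\qedhere
$$
\end{proof}

\section{Flat sampling designs}\label{s:flat}

\subsection{Unequal probabilities}

Suppose that $L\ge1/\eps$. Represent the units by consecutive arcs $J_k$, of lengths $b_k$, on a circle of length $L$, and put $h=1/(2\eps)$.

\begin{definition}
A design is flat if, for all $k\ne\ell$,
\begin{equation}\label{flat}
\pi_{k\ell}=\pi_k\pi_\ell-\eps\;{\rm area}\{(x,y)\in J_k\times J_\ell:{\rm dist}(x,y)\le h\}.
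\end{equation}
\end{definition}

Thus $\pi_{k\ell}=\pi_k\pi_\ell-\eps b_kb_\ell$ for close units and $\pi_{k\ell}=\pi_k\pi_\ell$ for distant ones.

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Let $c$ be defined by~\eqref{coef} and~\eqref{flat}. As $b_k\le h\le L/2$,
$$
\sum_{\ell\ne k}c_{k\ell}a_ka_\ell=\eps(2hb_k-b_k^2)=a_k ,
$$
so $c$ is admissible. Also $0\le c_{k\ell}\le4\eps$, because $b_k\le2a_k$.

For small $\eps$, split $U$ into strata of consecutive units with $h/8\le b(B_j)\le h/2$. Each has at least two units, and $d_j\ge1/(32\eps)$. Two consecutive strata cover a length of at most $h$. So whenever $\eta_{k\ell}>0$, we have $c_{k\ell}\ge\eps$ and
$$
\eta_{k\ell}(4\eps)\le\max\{32\eps(4\eps)^{1/4},(32\eps)^2\}=O(\eps^{5/4}).
$$
If $\eps_0$ is small enough, Theorem~\ref{presc} applies with $4\eps$, and a flat design exists. By~\eqref{flat} it has floor $\eps$ and satisfies the SYG conditions. By~\eqref{cut} and~\eqref{area}, $\Lambda\le\eps h^2=1/(4\eps)$.
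\end{proof}

\subsection{Equal probabilities}

When $\pi_k=p=n/N$, a discrete version of~\eqref{flat} is exactly optimal. We now use the plain requirement $\pi_{k\ell}\ge(1-\eps)p^2$, and we redefine
$$
h=\frac{1-p}{2\eps p},\qquad H=\lfloor h\rfloor,\qquad \varphi(t)=\min\{1,\max(0,h-t+1)\}.
$$
By~\eqref{row}, the requirement forces $2h\le N-1$, which we assume. Then $\sum_{t=1}^{N-1}\varphi(t)=h$ and $\varphi(t)+\varphi(N-t)\le1$. Consider the joint probabilities
\begin{equation}\label{eflat}
\pi_{k,k+t}=p^2\{1-\eps[\varphi(t)+\varphi(N-t)]\},\qquad 1\le t\le N-1 .
\end{equation}

\begin{theorem}\label{equal}
If $\eps_0$ is small enough, a design satisfying~\eqref{eflat} exists whenever $\eps\le\eps_0(1-p)^2$. For any $\eps$, a design satisfying~\eqref{eflat} has the following properties.
\begin{enumerate}
\item[(i)] It minimizes $\Lambda$ among all designs with $\pi_{k\ell}\ge(1-\eps)p^2$. The minimum is $\eps p^2(H+1)(2h-H)$.
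\item[(ii)] Among the designs with $(1-\eps)p^2\le\pi_{k\ell}\le p^2$, it minimizes the expected design variance of $\widehat Y$, simultaneously for all models in which $\E(y_k-y_\ell)^2$ is a non-decreasing function of the circular distance between $k$ and $\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
The coefficients defined by~\eqref{eflat} are admissible. They lie between $0$ and $\kappa=\eps/(1-p)^2$, and they equal $\kappa$ up to distance $H$. We have $h\ge2/\kappa$. For small $\kappa$, strata of between $h/8$ and $h/2$ consecutive units have $d_j\ge1/(16\kappa)$, and Theorem~\ref{presc} applies as above.

For (i), a shift by $\pm t$ moves at most $t$ units out of an arc. So~\eqref{cut} gives
$$
\Lambda\le\eps p^2\sum_{t\geq1}2t\varphi(t)=\eps p^2(H+1)(2h-H).
$$
Under any competing design, the count in an arc of $H+1$ units has variance at least $(H+1)[p(1-p)-\eps p^2H]$, which is the same number.

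For (ii), put $w_{k\ell}=p^2-\pi_{k\ell}$. The expected variance is
$$
\frac1{2p^2}\sum_k\sum_{\ell\ne k}w_{k\ell}\,\E(y_k-y_\ell)^2 .
$$
For each $k$, the $w_{k\ell}$ lie in $[0,\eps p^2]$ and add up to $2h\eps p^2$. The inner sum is smallest when the nearest units receive the largest allowed weight, as in~\eqref{eflat}.
\end{proof}

When $2h+1$ is an integer dividing $N$ and $(2h+1)p$ is an integer, the minimum in (i) is also attained by systematic sampling with several random starts \citep{gau57}. That design violates the SYG conditions as soon as $N>2h+1$.

\subsection{Two units per stratum}

In a classical situation, the optimal design also exists for a large value of $\eps$, and is very simple. Let $N=rn$, with $r\ge2$ an integer and $n$ even. Choose an origin uniformly, and cut the circle into strata of $2r$ units. Number the units of each stratum from $1$ to $2r$. Independently in each stratum, do the following.
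\begin{itemize}
\item With probability $(r+1)/(2r)$, select uniformly a pair $\{x,y\}$ with $|x-y|\ge r$.
\item Otherwise, draw $i$ uniformly in $\{1,\dots,r-1\}$, and select uniformly a pair in $\{i+1,\dots,i+r\}$.
\end{itemize}

\begin{proposition}\label{two}
This is a design satisfying~\eqref{eflat} with $\eps=1/2$. In other words, $\pi_{k\ell}=p^2/2$ at circular distances $1,\dots,r-1$, and $\pi_{k\ell}=p^2$ at larger distances.
\end{proposition}

\begin{proof}
Fix the origin. Each pair of the first kind has probability $1/r^2$. Each choice of $i$ and of a pair of the second kind has probability $1/(r^2(r-1))$. A position $x\le r$ is therefore selected with probability $(r+1-x)/r^2+(x-1)/r^2=p$. The other positions follow by symmetry.

Units are uncorrelated if they are in different strata, or in the same stratum with $|x-y|\ge r$. For $1\le t<r$, the $2r-t$ pairs $\{x,x+t\}$ of a stratum have total probability $(r-t)/r^2$. Their covariances thus add up to $-1/r$. Averaging over the $2r$ positions of a unit in its stratum gives the covariance $-p^2/2$.
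\end{proof}

Existence does not extend to all $\eps\le1$. The obstruction below is of the kind studied on the infinite lattice by \citet{kls07}.

\begin{exam}\label{fail}
Let $N=3n$ with $n\ge7$, and $\eps=1$, so that $h=1$. Under~\eqref{eflat}, the count in every non-empty arc has variance $2/9$. Put $W_k=n(\{1,\dots,k\})-k/3$. An integer variable whose mean has fractional part $1/3$ or $2/3$ has variance $2/9$ only if it is supported by the two nearest integers. Hence $|W_k-W_\ell|<1$ whenever $k\not\equiv\ell\pmod 3$.

Within a residue class, the values of $W$ differ by integers. If $W$ is not constant on one class, it is confined to an open interval of length one on the other two, and so is constant on each of them. In every sample, $W$ is therefore constant on two classes, and some class is entirely selected or entirely missed. The variances of the three class counts then add up to at least $n^2/9$. But~\eqref{eflat} gives the sum $2n/3$, which is smaller. So no such design exists for $\eps=1$, nor, by compactness, for $\eps$ close enough to $1$ at this $n$.
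\end{exam}

\section{Comparison with exchangeable spacings}\label{s:comp}

The fixed size designs of \citet{tqw17} start from a uniform unit, and move around the circle by exchangeable positive spacings that add up to $N$. Let $\sigma^2$ be the variance of a spacing. Let $\bar\Lambda\le\Lambda$ be the average of $\Var\,n(A)$ over the $N^2$ choices of the start and length of an arc.

\begin{proposition}\label{spac}
For these designs, with $n\ge2$,
$$
\bar\Lambda=\frac{1-p^2+p^2\sigma^2(n+1)}6 .
$$
If moreover $\pi_{k,k+1}\ge(1-\eps)p^2$, then $\Lambda\ge(1-\eps)p(1-p)^2(n+1)/6$.
\end{proposition}

\begin{proof}
Exactly $t(N-t)$ arcs contain $k$ but not $k+t$. Summing~\eqref{cut} over all arcs gives
$$
N^2\bar\Lambda=N\sum_{t=1}^{N-1}t(N-t)(p^2-\pi_{k,k+t})=\frac{n^2(N^2-1)}6-n\sum_{j=1}^{n-1}\E[S_j(N-S_j)],
$$
where $S_j$ is a sum of $j$ spacings. By exchangeability, $S_j$ has mean $jN/n$ and variance $\sigma^2j(n-j)/(n-1)$, and the formula follows. Finally, a spacing equals $1$ with probability $\pi_{k,k+1}/p\ge(1-\eps)p$, so $\sigma^2\ge(1-\eps)p(1/p-1)^2$.
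\end{proof}

At a given sampling rate and a given $\eps<1$, the dispersion of these designs is thus of order at least $n$, whereas ours is bounded. Table~\ref{tab} uses the sizes of the simulation study of \citet{tqw17}. Its entries are computed from the formulas and rounded. The design of Proposition~\ref{two} has $\Lambda=3/8$. It has a smaller dispersion than all ten designs of that study, including the hypergeometric design with parameter $4$, under which neighbors are almost never selected together.

\begin{table}[htb!]
\centering
\caption{Joint selection of neighbors and average dispersion, for $N=200$ and $n=50$.}\label{tab}
\begin{tabular}{lcc}
\hline
Design&$\pi_{k,k+1}/p^2$&$\bar\Lambda$\\
\hline
Simple random sampling&0.98&6.28\\
Negative hypergeometric spacings, parameter 5&0.37&2.65\\
Multinomial spacings&0.19&1.72\\
Hypergeometric spacings, parameter 4&0.01&0.55\\
Design of Proposition~\ref{two}&0.50&0.37\\
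\hline
\end{tabular}
\end{table}

\section{Conclusions}\label{s:concl}

Spreading can be controlled for arbitrary inclusion probabilities, with a fixed size and a non-negative unbiased variance estimator. The price of a floor $\eps$ is a dispersion of $1/(4\eps)$. Explicit designs reach this value asymptotically, and flat designs come within $\eps/16$ of the lower bound.

Some limitations remain. We have not evaluated $\eps_0$, and the value that our proof would give is too small for practical use. Proposition~\ref{two} and Example~\ref{fail} show that the equal probability optimum~\eqref{eflat} can be attained at $\eps=1/2$ and can fail to exist at $\eps=1$; we do not know the exact range. Theorem~\ref{presc} is an existence result, and we give no efficient algorithm for its exact design. The designs of Section~\ref{s:expl} and Proposition~\ref{two} are the ones that can be implemented directly. Finally, a floor bounds the weights of the SYG estimator, but the variance of that estimator involves fourth-order probabilities, which we have not studied.

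\section*{Appendix A: Proof of Lemma~\ref{samp}}

\emph{The formula.} Let $W$ be the sum of some of the $\zeta_j$, with mean $\mu$. Summing over the same indexes, we have
$$
\Gamma_i:=\E\Big[\1\{W=i\}\sum_j\zeta_j(1-x_j)\Big]=\sum_ju_j\Pr(W-\zeta_j=i-1)=\E[(W-\mu)\1\{W\ge i\}].
$$
With $W=X$, this shows that the normalizing constant of Sampford's distribution is $Z=\E|X-\nu|/2$.

Now take $W=X-\zeta_k-\zeta_\ell$ and $q_i=\Pr(W=i)$. Then $\Gamma_i-\Gamma_{i+1}=(i-\nu+x_k+x_\ell)q_i$. Summing over the four values of $(\zeta_k,\zeta_\ell)$ gives
$$
Z\,\Cov(I_k,I_\ell)=u_ku_\ell\,[\Gamma_{\nu-2}-2\Gamma_{\nu-1}+\Gamma_\nu+(2-x_k-x_\ell)(q_{\nu-2}-q_{\nu-1})]=-u_ku_\ell\,q_{\nu-1}.
$$

\emph{The upper bound.} Let $\tau$ be a uniform angle centered at $0$. Put $v=1-\cos\tau$ and $g(y)=\E e^{-yv}$. Integrating the derivative of $\sin\tau\,e^{-yv}$ gives $yg''+(2y+1)g'+g=0$. Hence
$$
\int_0^Dg=D[2g(D)+g'(D)].
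$$
The function $G=(yg)'$ is non-negative. Indeed, for $y\le1$ we have $G\ge g+g'=\E(\cos\tau\,e^{-yv})\ge0$. For $y\ge1$ it solves $yG'=(1-2y)G+(y-1)g$, whose last term is non-negative. It follows that
$$
\int_0^Dg\ge(2D-1)g(D),\qquad g(D-\tfrac12)\le\frac{D}{D-1/2}\,g(D).
$$

The characteristic function of $\zeta_j$ has modulus $(1-2u_jv)^{1/2}\le e^{-u_jv}$. Put $s^2=D-u_k-u_\ell\in[D-1/2,D]$. Fourier inversion gives $q_{\nu-1}\le g(s^2)\le g(D-1/2)$. Since $|j|=\E[(1-\cos j\tau)/v]$ for every integer $j$,
$$
2Z\ge\E\,\frac{1-e^{-Dv}}{v}=\int_0^Dg .
$$
Therefore $\gamma_{k\ell}=q_{\nu-1}/Z\le D/(D-1/2)^2\le1/(D-1)$.

\emph{The lower bound.} Apply the fixed size identity~\eqref{row} to a unit with $u_k>0$. It expresses $Z$ as the sum over $\ell\ne k$ of $u_\ell$ times the corresponding $q_{\nu-1}$. Hence $Z\le D\,g(D-1/2)$.

For $|\tau|\le1$, Taylor's formula shows that the logarithm of the characteristic function of $\zeta_j-x_j$ has real part $-u_jv+O(u_j\tau^4)$ and imaginary part $O(u_j|\tau|^3)$. Also $|\E W-(\nu-1)|\le1$. So the characteristic function of $W-\nu+1$ has real part at least
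$$
e^{-s^2v}\,[1-O(\tau^2+s^2\tau^4+s^4\tau^6)].
$$
This also holds for $|\tau|>1$, by the bound on the modulus. As $\tau^2/5\le v\le\tau^2/2$, averaging gives $q_{\nu-1}\ge g(s^2)-O(s^{-3})$, and $g(D)$ is of order $D^{-1/2}$. Hence
$$
q_{\nu-1}\ge g(D)-O(D^{-3/2})\ge g(D-\tfrac12)[1-O(1/D)],
$$
and $\gamma_{k\ell}\ge1/D-O(D^{-2})$.\qed

\section*{Appendix B: Proof of Proposition~\ref{approx}}

We run pivotal steps \citep{dt98} between random pairs, at rates driven by $c$, and finish with the landing. Units are also frozen at random, so that they all lose variance at the same rate. This imitates the equalizing coin flips of the semi-random method in combinatorics \citep[see][]{mr02}.

\subsection*{The process}

The state consists of a vector $x\in[0,1]^U$ and a set of frozen units. Initially $x_k=\pi_k$ and no unit is frozen. Put $u_k=x_k(1-x_k)$. Let $V_k=u_k$ if $k$ is not frozen, and $V_k=0$ otherwise.

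A \emph{duel} between $k$ and $\ell$ replaces $(x_k,x_\ell)$ with $(x_k+\xi,x_\ell-\xi)$. Here $\xi$ has mean zero and takes the two values $\min(1-x_k,x_\ell)$ and $-\min(x_k,1-x_\ell)$. Its variance is
$$
Q_{k\ell}=\min\{x_kx_\ell,(1-x_k)(1-x_\ell)\}\ge u_ku_\ell .
$$
A duel lowers each of $u_k$ and $u_\ell$ by $Q_{k\ell}$ in expectation, and it makes $u_ku_\ell$ vanish.

Time runs over $[0,T]$, where $e^T=\eps^{-1/4}$. At time $t$, define
$$
R_k=e^t\sum_\ell c_{k\ell}V_\ell,\qquad
\chi_k=\1\{V(B_j)\ge e^{-t}d_j/2\}\quad(k\in B_j),
$$
$$
\theta_{k\ell}=\frac{\chi_k\chi_\ell}{\max(1,R_k,R_\ell)},\qquad
\rho_{k\ell}=e^tc_{k\ell}\theta_{k\ell}V_\ell,\qquad
\psi_k=1-\sum_\ell\rho_{k\ell}\ge0 .
$$
The pair $\{k,\ell\}$ duels at rate $\lambda_{k\ell}=V_k\rho_{k\ell}/Q_{k\ell}$, taken as zero if $V_kV_\ell=0$. This rate is symmetric and at most $\eps e^t$. A unit $k$ that is not frozen freezes at rate $\psi_k$.

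Each duel makes one more coordinate an integer, so we have a Markov chain with finitely many states and bounded rates. The vector $x$ is a martingale with sum $n$.

\subsection*{Moments}

For a set $A$ of at most five units, let $V_A=\prod_{k\in A}V_k$ and $m_A=e^{-t\,\#A}\prod_{k\in A}a_k$. Freezing, and duels with units outside $A$, contribute $-V_A\sum_{k\in A}(\psi_k+\sum_{\ell\notin A}\rho_{k\ell})$ to the drift of $V_A$. A duel inside $A$ sends $V_A$ to zero. The total drift is therefore
$$
V_A\Big[-\#A+\sum_{\{k,\ell\}\subset A}(\rho_{k\ell}+\rho_{\ell k}-\lambda_{k\ell})\Big].
$$
Each term of the last sum is at most $\eps e^t\le1$ in absolute value. Integration gives
\begin{equation}\label{mom}
\E V_A=m_A\,[1+O(\eps e^t)].
\end{equation}

Now let $\#A\le3$. Consider weights with $0\le\omega_i\le\beta$ and $\sum_i\omega_ia_i=1$, where $\eps\le\beta\le\eps^{3/4}$. Put
$$
R=e^t\sum_i\omega_iV_i,\qquad R'=e^t\sum_{i\notin A}\omega_iV_i,\qquad \mu=\sum_{i\notin A}\omega_ia_i .
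$$
By~\eqref{mom}, $\E(V_AR')=m_A\mu[1+O(\eps e^t)]$. The diagonal terms of $R'^2$ add up to at most $\beta e^tR'$, so
$$
\E(V_AR'^2)\le m_A[\mu^2+O(\beta e^t)].
$$
Since $(R-1)-(R'-\mu)=O(\beta e^t)$ and $\beta e^t\le1$, we obtain
$$
\E[V_A(R-1)^2]=O(\beta e^t)\,m_A .
$$
We use this twice. For $\omega_i=c_{ki}$ and $\beta=\eps$, we apply the Cauchy-Schwarz inequality. For $\omega=\1_{B_j}/d_j$ and $\beta=\eps^{3/4}$, we use $1-\chi_k\le4(R-1)^2$ and $\beta e^t\le\eps^{1/2}$. With $\delta_k=1-\chi_k+|R_k-1|$, the result is
\begin{equation}\label{del}
\E(V_A\delta_k)=O(\sqrt{\eps e^t})\,m_A,\qquad k\in U,\quad \#A\le3 .
\end{equation}
Note also that $0\le1-\theta_{k\ell}\le\delta_k+\delta_\ell$.

\subsection*{Covariances at time $T$}

Only duels between $k$ and $\ell$ contribute to the drift of $x_kx_\ell$, which is $-\lambda_{k\ell}Q_{k\ell}$. By~\eqref{mom} and~\eqref{del},
\begin{align}
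-\Cov(x_k(T),x_\ell(T))&=c_{k\ell}\int_0^Te^t\,\E(V_kV_\ell\theta_{k\ell})\,dt\nonumber\\
&=c_{k\ell}a_ka_\ell\int_0^Te^{-t}[1+O(\sqrt{\eps e^t})]\,dt
=c_{k\ell}a_ka_\ell\,[1+O(\eps^{1/4})].\label{fl}
\end{align}

\subsection*{The remaining variance}

For $k\ne\ell$, write $\psi_k=1-R_k+\sum_ie^tc_{ki}V_i(1-\theta_{ki})$ and bound the term $i=\ell$ separately. This gives
$$
\psi_k\le\delta_k+\eps e^t+\sum_{i\ne k,\ell}e^tc_{ki}V_i(\delta_k+\delta_i).
$$
By~\eqref{row}, \eqref{mom} and~\eqref{del}, we get $\E(V_kV_\ell\psi_k)=O(\sqrt{\eps e^t})\,a_ka_\ell e^{-2t}$.

The difference $u_ku_\ell-V_kV_\ell$ is zero until one of the two units freezes. It then jumps to the previous value of $V_kV_\ell$, and afterwards its drift is non-positive. Therefore
\begin{equation}\label{res}
\E[u_k(T)u_\ell(T)]\le\E[V_k(T)V_\ell(T)]+\int_0^T\E[V_kV_\ell(\psi_k+\psi_\ell)]\,dt=O(\eps^{1/2})\,a_ka_\ell .
\end{equation}

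Let $D_j$ be the value of $u(B_j)$ at time $T$. A duel can involve $B_j$ only when $u(B_j)\ge V(B_j)\ge\eps^{1/4}d_j/2$, and it changes $u(B_j)$ by at most $1/2$. Freezing does not change $u$. So, on every path,
\begin{equation}\label{mass}
D_j\ge\frac{\eps^{1/4}d_j}2-\frac12\ge\frac{\eps^{1/4}d_j}4\ge8 .
\end{equation}

Finally, apply the landing to $x(T)$; it does not require the strata to be intervals. The result is a design. By Lemma~\ref{land}, \eqref{res} and~\eqref{mass}, the expected conditional covariance of $I_k$ and $I_\ell$ given $x(T)$ is $O(\eta_{k\ell}(\eps))\,a_ka_\ell$. Adding~\eqref{fl} proves the proposition.\qed

\end{document}
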